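\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\delta_\lambda}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}

\title{On the Approximate Minimization of Markov Chains\\ without Discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The closest bounded approximant problem asks for a $k$-state Markov chain at minimal bisimilarity distance from a given $n$-state chain. It is NP-hard, and the heuristics proposed for it have no guarantee relative to the optimum. We give approximation algorithms that use at most $k$ states and whose ratios depend neither on the transition probabilities nor on the discount factor. In particular they apply to the undiscounted distance, which bounds the error on all linear-time properties. We show that (1) the problem has a deterministic polynomial-time $O(k^3n^4)$-approximation; (2) for every fixed $k$ it has a polynomial-time constant-factor approximation, with ratio $O(k^7)$; and (3) keeping $k$ states of the given chain and redirecting their transitions always suffices to come within a factor $O(k^7)$ of the optimum.
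\end{abstract}

\section{Introduction}

A labelled Markov chain (MC) can be minimized efficiently up to probabilistic bisimilarity~\cite{LS91,DHS03}. This merges only states with identical behavior, so an arbitrarily small difference in the probabilities can prevent any reduction. The bisimilarity distance $\dist$ of Desharnais et al.~\cite{DGJP04}, which depends on a discount factor $\lambda\in(0,1]$, makes it possible to trade size for accuracy. Ferns, Panangaden and Precup~\cite{FPP04} raised the question of finding the best approximant with a prescribed number of states.

Bacci, Bacci, Larsen and Mardare~\cite{BBLM18} studied this question as the \emph{Closest Bounded Approximant} problem (CBA). They proved that optimal approximants exist, that they may need irrational probabilities, and that the threshold problem is NP-hard and in PSPACE. They also proposed heuristics based on expectation maximization. The application they point to is model checking: the \emph{undiscounted} distance $\delta_1$ bounds the change in the probability of every LTL formula~\cite{CBW12}. This leaves a basic question. Can one efficiently compute a $k$-state chain whose undiscounted error is provably comparable to the optimal one?

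The usual analysis of state aggregation pays the distance between two merged states every time the merge is used. This loses a factor $1/(1-\lambda)$, or the expected length of a run, and neither is bounded in terms of the number of states. Sometimes the loss is real and sometimes it is not.

\begin{example}\label{ex:two}
Let $0<\beta\le p\ll 1$. Consider two loops, each of which is left with probability $p$ per step, for one of two absorbing states labelled \emph{ok} and \emph{alarm}.

The first loop moves uniformly at random between two equally labelled states. One of them goes to \emph{alarm} with probability $\beta$, and the other never does. Their undiscounted distance is $\beta$. Replacing the former by the latter causes an error of about $\beta/(2p)$.

The second loop displays a fair random bit at each step and remembers the parity of the bits so far. When it is left with odd parity, it goes to \emph{alarm} with conditional probability $\beta$; in all other cases it goes to \emph{ok}. States that differ only in the parity are again at distance $\beta$. If odd states are replaced by even ones, the replacement is again used about $1/(2p)$ times. Yet the error is at most $\beta$.
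\end{example}

An algorithm whose ratio is independent of $p$ must tell these two situations apart, also when they are nested over many time scales. In this paper we give such algorithms. For a chain with $n$ states, and uniformly for all $\lambda\in(0,1]$, our results are the following.
\begin{enumerate}
\item A deterministic polynomial-time algorithm finds a chain with at most $k$ states whose distance is within a factor $O(k^3n^4)$ of the optimum (Theorem~\ref{th:main}).
\item For each fixed $k$, a deterministic polynomial-time algorithm achieves the ratio $O(k^7)$, whatever the size of the given chain (Theorem~\ref{th:fixed}).
\item Both algorithms only select states of the given chain and redirect their transitions. The optimum ranges over all chains with $k$ states and real probabilities. Hence this simple form of aggregation is always optimal up to a factor depending on $k$ alone (Corollary~\ref{cor:structure}).
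\end{enumerate}
The ratios are large, so the guarantees are informative when the optimal error is small. This is the case, for instance, when a chain differs from a small one only through rare events.

The first algorithm is short. It gives each state a tolerance inversely proportional to its expected number of visits. The \emph{potential} of a state is the expected total tolerance collected from that state onwards. A variant of the bisimilarity distance decides which states are compatible within these tolerances, and each discarded state is redirected to a compatible state of \emph{lower} potential. The main work is to show that such redirections do not amplify one another.

\paragraph{Related Work}
The closest work is~\cite{BBLM18}. Error bounds for a given aggregation appear, among others, in~\cite{FPP04,AHL16,MS24}. They grow with the horizon and make no comparison with the best chain of the same size. Kiefer and Tang~\cite{KT21} compute quotients of slightly perturbed chains; they bound the perturbation and assess the number of states experimentally. In~\cite{KT24} they study the complexity of minimizing the distance over the strategies of decision processes. Calo et al.~\cite{CZSJ26} compress chains by gradient descent on a discounted bisimulation metric, without a global guarantee. Rounding probabilities to a grid does not solve the undiscounted problem even for fixed $k$, because $\delta_1$ is discontinuous in them (see~\cite{FKPB26}). We know of no earlier approximation algorithm for CBA with $\lambda=1$.

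Our proofs borrow several ideas. Couplings are composed along a path, as in path coupling~\cite{BD97} and in up-to techniques for behavioral metrics~\cite{CPV16,BKP18}. Ties are broken by perturbing weights, in the spirit of the isolation lemma~\cite{MVV87}, and the perturbation is found by Bang's argument for the plank problem~\cite{Bang51}. The decomposition of a run by increasingly frequent states is inspired by the hierarchy of cycles of Freidlin and Wentzell~\cite{FW84}.

\paragraph{Synopsis}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:cba} reduces the problem to discounted instances with a known error bound. Sections~\ref{sec:potential} and~\ref{sec:particles} develop the two tools of the analysis. Sections~\ref{sec:main} and~\ref{sec:fixed} present the two algorithms. Section~\ref{sec:concl} lists open problems.

\section{Markov Chains and Bisimilarity Pseudometric}\label{sec:prelim}

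For a distribution $\omega$ and a function $f$ on the same finite set we write $\omega\cdot f=\sum_e\omega(e)f(e)$. A \emph{coupling} of two distributions is a joint distribution with these marginals.

\begin{definition}[Markov Chain]
An MC $\M=(M,\tau,\ell)$ has a finite set $M$ of states, a distribution $\tau(x)$ on $M$ and a label $\ell(x)$ for each $x\in M$, and an initial state $m_0$.
\end{definition}

We treat $\tau$ as a matrix, so that $\tau f(x)=\tau(x)\cdot f$.

\begin{definition}[Bisimilarity Distance~\cite{DGJP04}]
For $\lambda\in(0,1]$, the pseudometric $\dist$ is the least solution of
\[
\dist(x,y)=\begin{cases}1&\text{if }\ell(x)\ne\ell(y),\\
\lambda\min\{\omega\cdot\dist\mid\omega\text{ a coupling of }\tau(x),\tau(y)\}&\text{otherwise.}\end{cases}
\]
\end{definition}

States of different chains are compared in the disjoint union, and $\dist(\M,\N)$ is the distance between the initial states. A choice of one coupling for each pair of states defines a Markov chain on pairs. Let $T$ be the first time at which this chain is at a pair with different labels.

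\begin{theorem}[\cite{CBW12}]\label{th:cbw}
The distance $\dist(x,y)$ is the minimum of $\E[\lambda^T;T<\infty]$ over all such choices, for the chain started at $(x,y)$. It is computable in polynomial time for rational data. For every measurable set $A$ of label sequences, $|\Prob_\M(A)-\Prob_\N(A)|\le\delta_1(\M,\N)$.
\end{theorem}

In particular $\dist$ is nondecreasing in $\lambda$.

When $\lambda<1$ we adopt the following convention. Before each move, a process \emph{stops} with probability $1-\lambda$, independently of the past. All components of a process stop together. Transition laws are always conditional on the past and on not stopping. A stopping time is $\infty$ if the process stops before it occurs.

\begin{lemma}\label{lem:coupling}
Let $\lambda<1$. Consider a process with two components $x_t$ and $z_t$ that start in the initial states of $\M$ and $\N$ and move by the respective transition laws. If $T$ is a stopping time before which their labels agree, then $\dist(\M,\N)\le\Prob(T<\infty)$.
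\end{lemma}
\begin{proof}
Given the past, the next move is a coupling of the two laws. So $\dist(x_t,z_t)$, frozen at time $T$ and set to $0$ if the process stops earlier, is a bounded submartingale. The process stops almost surely, so the limit is at most the indicator of $T<\infty$.
\end{proof}

We will use fixed points like $\dist$ that are required to lie above a given function $f$.

\begin{lemma}[Fixed point with a floor]\label{lem:floor}
Let $\lambda<1$, let $E$ be a finite set and let $f\colon E\to[0,\infty)$. For each $e\in E$ let $\Omega_e$ be a possibly empty polytope of distributions on $E$, given by linear inequalities. With $\min\emptyset=\infty$, put
\[
\Gamma(d)(e)=\min\Big\{1,\ \lambda\min_{\omega\in\Omega_e}\omega\cdot d\Big\}.
\]
The equation $\Phi=\max\{f,\Gamma(\Phi)\}$ has a unique solution, computable in polynomial time for rational data. Moreover:
\begin{enumerate}
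\item[(a)] if $d\ge f$ and $d\ge\Gamma(d)$, then $\Phi\le d$;
\item[(b)] if $\Phi(e)<1$, then $\lambda\,\omega\cdot\Phi\le\Phi(e)$ for some $\omega\in\Omega_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $d\mapsto\max\{f,\Gamma(d)\}$ is a monotone contraction. This gives uniqueness and (a), and (b) follows from $\Phi\ge\Gamma(\Phi)$.

For $A\subseteq E$ let $\Gamma_A(d)$ equal $\Gamma(d)$ on $A$ and $f$ elsewhere. Its fixed point $\Phi_A$ is the greatest $d$ with $d\le\Gamma_A(d)$. After dualizing each minimum over $\Omega_e$, this is a linear program of polynomial size.

Start with $A=\emptyset$. While some $e\notin A$ has $\Gamma(\Phi_A)(e)>f(e)$, replace $A$ by $A'=A\cup\{e\}$. Since $\Gamma_{A'}(\Phi_A)\ge\Phi_A$, we get $\Phi_{A'}\ge\Phi_A$. Hence $\Phi_A\ge f$ throughout. The loop ends after at most $|E|$ rounds, and then $\Phi_A=\max\{f,\Gamma(\Phi_A)\}$.
\end{proof}

\section{The Closest Bounded Approximant Problem}\label{sec:cba}

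An instance of CBA consists of an MC $\M$ with $n$ states, an integer $1\le k\le n$ and a discount factor $\lambda\in(0,1]$. All numbers are rational and given in binary, and all states are assumed reachable. We write
\[
\opt_\lambda(\M,k)=\min\{\dist(\M,\N)\mid \N\text{ has at most $k$ states}\}.
\]
Here $\N$ may have real probabilities, and the minimum is attained~\cite{BBLM18}. Our approximants have a special form.

\begin{definition}[Redirection]
Let $Z$ be a finite set, $r\colon Z\to M$ and $\varphi\colon M\to Z$. The \emph{redirection} of $\M$ given by $(r,\varphi)$ is the MC on $Z$ with initial state $\varphi(m_0)$, labels $\ell(r(z))$, and transition probabilities $\theta(z)(z')=\tau(r(z))(\varphi^{-1}(z'))$.
\end{definition}

Thus $z$ takes a step of $\M$ from its representative $r(z)$ and applies $\varphi$ to the outcome. The distance of a redirection cannot be arbitrarily small without being zero, and it converges at a controlled rate as $\lambda\to1$.

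\begin{lemma}\label{lem:bits}
Let $D$ be a common denominator of the probabilities of $\M$, let $h=nk$, and let $\lambda_0=1-1/(2hD^{2h})$. For every redirection $\N$ with at most $k$ states:
\begin{enumerate}
\item[(a)] if $\lambda<1$, then $\dist(\M,\N)$ is $0$ or at least $(\lambda/D)^h$;
\item[(b)] $\delta_1(\M,\N)\le2\,\delta_{\lambda_0}(\M,\N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda<1$. For each pair in $M\times Z$ choose a coupling that minimizes $\omega\cdot\dist$ and is a vertex of its transportation polytope. By integrality of these polytopes, its entries are multiples of $1/D$. In the resulting chain on pairs, $\dist(\M,\N)=\E[\lambda^T;T<\infty]$, since both sides solve the same contractive linear system.

From any pair that can reach a mismatch, a mismatch occurs within $h$ steps with probability at least $D^{-h}$. This proves (a). It also shows that $p=\Prob(T<\infty)$ is $0$ or at least $D^{-h}$, and that $\E[T;T<\infty]\le hD^h$. For $\lambda=\lambda_0$ and $p>0$ we obtain
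\[
\delta_{\lambda_0}(\M,\N)\ge p-(1-\lambda_0)hD^h\ge p/2 .
\]
Since $\delta_1(\M,\N)\le p$ by Theorem~\ref{th:cbw}, (b) follows.
\end{proof}

\begin{lemma}[Reduction]\label{lem:reduction}
Let $C\ge1$ be polynomial in $n$ and $k$. Suppose that a procedure takes an instance with $\lambda<1$ and a rational $\eps\in(0,1]$ and returns a redirection. Suppose also that whenever $\opt_\lambda(\M,k)\le\eps$, this redirection has at most $k$ states and is at distance at most $C\eps$. Then CBA can be approximated within $4C$ for all $\lambda\in(0,1]$, in polynomial time with calls to the procedure.
\end{lemma}
\begin{proof}
Let $\lambda<1$, and let $I$ be least with $C2^{-I}<(\lambda/D)^h$. Call the procedure for $\eps=2^{-i}$, $0\le i\le I$, and return the closest output with at most $k$ states. If $\opt_\lambda\ge2^{-I}$, some $\eps$ lies in $[\opt_\lambda,2\opt_\lambda]$. Otherwise the last output is at distance $0$ by Lemma~\ref{lem:bits}(a). So the ratio is $2C$.

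For $\lambda=1$ do the same with $\lambda_0$, which has polynomial length. The output satisfies $\delta_1\le2\delta_{\lambda_0}\le4C\opt_{\lambda_0}\le4C\opt_1$.
\end{proof}

In all remaining lemmas $\lambda<1$. What matters is that no bound in them depends on $\lambda$.

\section{Separating Potentials}\label{sec:potential}

Let $(Z,P)$ be an unlabelled chain with $q$ states and initial state $z_0$. The matrix $G=(I-\lambda P)^{-1}$ gives the expected numbers of visits before stopping, and we put $\mu(z)=G(z_0,z)$. We regard a stopped run as being in an extra state $\partial$. Given a \emph{charge} $s\colon Z\to[0,\infty)$ paid at each visit, the \emph{potential} $V=Gs$ is the expected total charge from each state. It satisfies
\[
V=s+\lambda PV,\qquad V(z_0)=\textstyle\sum_z\mu(z)s(z),
\]
and we set $V(\partial)=0$. An \emph{excursion} from $y$ lasts from a visit to $y$ until the chain is next at $y$ or $\partial$.

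\begin{lemma}\label{lem:excursion}
Let $\mu(y)>0$. The expected charge of an excursion from $y$ is at most $V(z_0)/\mu(y)$. If the chain starts at $y$ and $\sigma\ge1$ is a stopping time no later than the end of the first excursion, then
\[
\E\,|V(z_\sigma)-V(y)|\le 2V(z_0)/\mu(y).
\]
\end{lemma}
\begin{proof}
A run from $z_0$ contains on average $\mu(y)$ disjoint excursions from $y$, which gives the first claim. Split the expected charge of an excursion into the part $e_1$ before $\sigma$ and the remaining part $e_2$. Put $X=V(z_\sigma)-V(y)$. Then $\E X=-e_1$. For every $u$, the difference $V(u)-V(y)$ is at most the expected charge from $u$ until $y$ or $\partial$ is reached, so $\E X^+\le e_2$. Hence $\E|X|=2\E X^+-\E X\le2(e_1+e_2)$.
\end{proof}

Assume now that all states are reachable. Letting $\partial$ move to $z_0$ turns the stopped chain into an irreducible chain on $Z\cup\{\partial\}$. Its stationary distribution is $\mu/|\mu|$, where $\mu(\partial)=1$ and $|\mu|$ is the total mass. Let $H(x,y)$ be its expected hitting times, with $H(x,x)=0$. The normalized commute time
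\[
\Delta(x,y)=\big(H(x,y)+H(y,x)\big)/|\mu|
\]
is a metric on $Z\cup\{\partial\}$. We use the following identity, valid for every finite irreducible chain~\cite[Chapter~2]{AF02}: for $x\ne y$, the expected number of visits to $x$ before hitting $y$, starting from $u$, is
\[
\frac{\mu(x)}{|\mu|}\big(H(u,y)+H(y,x)-H(u,x)\big).
\]
The triangle inequality for $H$ shows that, from any state,
\begin{equation}\label{eq:visits}
\E[\text{visits to $x$ before hitting $y$}]\le\mu(x)\Delta(x,y).
\end{equation}
With $\partial$ as the target, the identity expresses $G$, and subtracting gives, for $x,y\in Z$,
\begin{equation}\label{eq:green}
\frac{G(x,x)-G(y,x)}{\mu(x)}+\frac{G(y,y)-G(x,y)}{\mu(y)}=\Delta(x,y).
\end{equation}

We want each state to carry about the same total charge, and states that are far apart in $\Delta$ to have different potentials.

\begin{definition}[Separating Potential]
A charge $s$ with potential $V$ is \emph{$\eps$-separating} if for all $x,y\in Z$
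\[
\frac{\eps}{\mu(x)}\le s(x)\le\frac{2\eps}{\mu(x)}
\qquad\text{and}\qquad
|V(x)-V(y)|\ge\frac{\eps}{4q^2}\,\Delta(x,y).
\]
We then write $S=V(z_0)$, so that $q\eps\le S\le2q\eps$.
\end{definition}

\begin{lemma}\label{lem:separating}
For rational data and $\eps>0$, an $\eps$-separating potential can be computed in polynomial time.
\end{lemma}
\begin{proof}
We follow Bang~\cite{Bang51}. Put $s(z)=\eps c(z)/\mu(z)$, with $c\in[1,2]^Z$ to be chosen. For each unordered pair $e=\{x,y\}$ of distinct states, with a fixed orientation, let
\[
a_e(z)=\big(G(x,z)-G(y,z)\big)/\mu(z).
\]
Then $V(x)-V(y)=\eps\langle a_e,c\rangle$. By~\eqref{eq:green}, $a_e(x)-a_e(y)=\Delta(x,y)$, so $\|a_e\|_\infty\ge\Delta(x,y)/2$. Let $u_e=a_e/\|a_e\|_\infty$ and $w=1/q^2$. For signs $\sigma_e\in\{\pm1\}$ put
\[
c=\tfrac32\mathbf 1+w\textstyle\sum_e\sigma_eu_e .
\]
There are fewer than $q^2/2$ pairs, so $c\in[1,2]^Z$.

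If $\sigma_e\langle u_e,c\rangle<w/2$, flipping $\sigma_e$ increases $\|c\|_2^2$ by $4w^2\|u_e\|_2^2-4w\sigma_e\langle u_e,c\rangle>2w^2$. Since $\|c\|_2^2\le4q$, at most $2q^5$ such flips are possible. When none is left, $|\langle a_e,c\rangle|\ge\|a_e\|_\infty\,w/2\ge\Delta(x,y)/(4q^2)$ for every pair.
\end{proof}

\section{The Charge of a Particle System}\label{sec:particles}

To compare a chain with a redirection, we will connect their runs through a short list of auxiliary runs. A new auxiliary run starts at every step, and old ones are removed to keep the list short. The error will be bounded by the charge that all these runs pay together. The number of runs ever started is unbounded, and the removals may depend on their whole history. This section shows that their total charge is nevertheless small.

Fix a chain $(Z,P)$ with $q$ states, all reachable, and an $\eps$-separating potential.

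\begin{definition}[Host]
A \emph{host} is a chain $(R,\theta)$ with $R\subseteq Z$, $|R|\le k$ and initial state $r_0$, such that
\begin{equation}\label{eq:host}
V(r_0)\le2S\qquad\text{and}\qquad V(r)\ge s(r)/2+\lambda\,\theta V(r)\quad\text{for all }r\in R.
\end{equation}
\end{definition}

\begin{definition}[Particle System]
A \emph{particle system} consists of a run $r_0,r_1,\dots$ of a host and a changing set of particles located in $Z$. At time $t$ the following happens.
\begin{enumerate}
\item Particles may be created at $r_t$ and particles may be removed, depending arbitrarily on the past, so that at most $2k$ remain.
\item Each remaining particle is charged the value of $s$ at its position.
\item Unless the process stops, the host moves by $\theta$ and all particles move. The moves may be arbitrarily correlated.
\end{enumerate}
For $\kappa\ge1$, the system is \emph{$\kappa$-regular} if the following hold for every particle, from every stopping time on, and conditionally on the past. Here $b\in Z$ and $b'\in Z\cup\{\partial\}$ are distinct.
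\begin{enumerate}
\item[(R1)] The expected charge of an excursion from $b$ is at most $\kappa S/\mu(b)$.
\item[(R2)] The expected number of visits to $b$ before hitting $b'$ is at most $\kappa\mu(b)\Delta(b,b')$.
\end{enumerate}
\end{definition}

If every particle moves by $P$, the system is $1$-regular, by Lemma~\ref{lem:excursion} and~\eqref{eq:visits}.

We first show that a host neither stays too long among rare states nor often travels far. For $y\in R$ and $D>0$ let $B(y,D)=\{r\in R\mid\Delta(y,r)<D\}$. An \emph{escape} is a visit to $y$ after which the host reaches $R\setminus B(y,D)$ before returning to $y$. The escape is \emph{completed} when that set is reached.

\begin{lemma}\label{lem:host}
Let $\mu'(r)$ be the expected number of visits of a host to $r$. Then $\sum_{r\in R}\mu'(r)/\mu(r)\le8q$. For all $y$ and $D$, the expected number of escapes is at most $32q^3/D$.
\end{lemma}
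\begin{proof}
On $R$, the function $V$ is the potential, for the host, of the charge $s'=V-\lambda\theta V$, and $s'\ge s/2\ge\eps/(2\mu)$. The first claim follows from $\sum_r\mu'(r)s'(r)=V(r_0)\le2S\le4q\eps$.

For the second claim we may assume $\mu'(y)>0$. Let $p$ be the probability that a visit to $y$ is an escape. Apply Lemma~\ref{lem:excursion} to the host, with $\sigma$ the time at which the excursion ends or the escape is completed. On an escape, $|V(r_\sigma)-V(y)|\ge\eps D/(4q^2)$ because $V$ is separating. Therefore
\[
p\,\frac{\eps D}{4q^2}\le\frac{4S}{\mu'(y)}\le\frac{8q\eps}{\mu'(y)},
\]
that is, $\mu'(y)p\le32q^3/D$.
\end{proof}

\begin{lemma}[Total charge]\label{lem:charge}
The expected total charge of a $\kappa$-regular particle system is at most $288\,\kappa^2k^3q^4\eps$.
\end{lemma}
\begin{proof}
Fix $y\in R$ and consider only the particles created at $y$. Put $b_0=y$. Given $b_i\ne\partial$, let $b_{i+1}$ be an element of
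\[
\{\partial\}\cup\{r\in R\mid\mu(r)>\mu(b_i)\}
\]
that is nearest to $y$ in $\Delta$. The sequence reaches $\partial$ after at most $k$ steps. The displayed sets decrease, so $\Delta(y,b_i)$ is nondecreasing in $i$.

A particle is created in stage $0$. It passes from stage $i$ to stage $i+1$ when it hits $b_{i+1}$. Thus stage $i$ starts at $b_i$, and every charge in stage $i$ belongs to an excursion from $b_i$ that starts in stage $i$. Let $N_i$ be the total number of charged visits to $b_i$ by particles in stage $i$. By (R1), the expected charge in stage $i$ is at most $\E N_i\cdot\kappa S/\mu(b_i)$.

To bound $\E N_i$, put $D=\Delta(y,b_{i+1})>0$ and $B=B(y,D)$. By the choice of $b_{i+1}$ and the triangle inequality,
\begin{equation}\label{eq:ball}
\mu(r)\le\mu(b_i)\ \text{ for all }r\in B,\qquad\Delta(b_i,b_{i+1})\le2D .
\end{equation}
We distinguish two kinds of visits.

\emph{The host is in $B$.} By Lemma~\ref{lem:host} and~\eqref{eq:ball}, the expected time the host spends in $B$ is at most $8q\mu(b_i)$. There are at most $2k$ visits at each time. These visits contribute at most $2k\cdot8q\mu(b_i)$.

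\emph{The host is outside $B$.} Then it has completed an escape since its last visit to $y$. No particle has been created at $y$ since that visit, so the visiting particle was one of the at most $2k$ particles charged when the escape was completed. By (R2) and~\eqref{eq:ball}, each of these makes on average at most $2\kappa D\mu(b_i)$ visits to $b_i$ in stage $i$ from then on. (For a particle in an earlier stage, apply (R2) at the time it enters stage $i$.) By Lemma~\ref{lem:host}, these visits contribute at most
\[
\frac{32q^3}{D}\cdot2k\cdot2\kappa D\mu(b_i)=2k\cdot64\kappa q^3\mu(b_i).
\]

Hence $\E N_i\le144\,\kappa kq^3\mu(b_i)$, and the expected charge in stage $i$ is at most $144\,\kappa^2kq^3S\le288\,\kappa^2kq^4\eps$. There are at most $k^2$ pairs $(y,i)$.
\end{proof}

\section{A Polynomial-time Approximation Algorithm}\label{sec:main}

Take $(Z,P)=(M,\tau)$, and let $s,V$ be $\eps$-separating. Apply Lemma~\ref{lem:floor} to $E=M\times M$ with the floor $f(x,y)=V(x)+V(y)$. Let $\Omega_{(x,y)}$ be the set of couplings of $\tau(x)$ and $\tau(y)$ if $\ell(x)=\ell(y)$, and empty otherwise. Denote the fixed point by $\Phi$ and put
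\[
\rho(x,y)=\Phi(x,y)-V(x)-V(y)\ge0 .
\]

\begin{definition}[Compatibility]
States $x$ and $y$ are \emph{compatible} if $\rho(x,y)=0$.
\end{definition}

This relation is symmetric, but in general not transitive. Informally, the runs from compatible states can be coupled so that, up to any stopping time, the charge they collect covers the risk of a mismatch. A difference that shows only once, like the parity in Example~\ref{ex:two}, has to be covered only once.

\begin{algorithm}[ht]
\caption{Redirection to compatible states of lower potential}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE an MC $\M=(M,\tau,\ell)$, $\lambda<1$ and $\eps>0$
\STATE compute an $\eps$-separating potential $V$ and the function $\rho$
\STATE $R\gets\emptyset$
\FOR{$x\in M$ in increasing order of $V(x)$}
\IF{some $r\in R$ is compatible with $x$}
\STATE $\varphi(x)\gets r$
\ELSE
\STATE $R\gets R\cup\{x\}$; \ $\varphi(x)\gets x$
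\ENDIF
\ENDFOR
\RETURN the redirection $\N$ given by the inclusion $R\subseteq M$ and $\varphi$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} runs in polynomial time by Lemmas~\ref{lem:floor} and~\ref{lem:separating}. We first bound the size of its output.

\begin{lemma}\label{lem:classes}
If $\opt_\lambda(\M,k)\le\eps$, then $M$ can be partitioned into at most $k$ classes such that any two states in a class, equal or not, are compatible.
\end{lemma}
\begin{proof}
Let $\N^*$ be an optimal approximant, with transition function $\theta^*$, and let $z$ range over its states. Put $W(x)=\min_z\dist(x,z)$.

If $x$ and $z$ have equal labels, then $\dist(x,z)=\lambda\,\omega\cdot\dist\ge\lambda\tau W(x)$ for an optimal coupling $\omega$. Otherwise $\dist(x,z)=1\ge\lambda\tau W(x)$. So $W$ is the potential of the nonnegative charge $w=W-\lambda\tau W$. Since $\sum_x\mu(x)w(x)=W(m_0)\le\eps$, we have $w\le\eps/\mu\le s$. It follows that $U=V-W=G(s-w)$ satisfies $U\ge0$ and $U\ge\lambda\tau U$. Define
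\[
d(x,y)=U(x)+U(y)+\min_z\big(\dist(x,z)+\dist(y,z)\big).
\]
Clearly $d\ge f$. To see that $d\ge\Gamma(d)$, let $z$ attain the minimum for $(x,y)$. If the labels of $x$, $y$ and $z$ are not all equal, then $d(x,y)\ge1$. Otherwise glue optimal couplings for $(x,z)$ and $(y,z)$ along their common marginal $\theta^*(z)$. The resulting coupling $\omega$ of $\tau(x)$ and $\tau(y)$ satisfies
\[
\lambda\,\omega\cdot d\le\lambda\tau U(x)+\lambda\tau U(y)+\dist(x,z)+\dist(y,z)\le d(x,y).
\]
Thus $\Phi\le d$ by Lemma~\ref{lem:floor}(a).

Assign each state of $\M$ to a nearest state of $\N^*$. If $x$ and $y$ are assigned to the same state, then $d(x,y)=V(x)+V(y)$, so $\rho(x,y)=0$.
\end{proof}

The algorithm does not know these classes, and it may redirect a state to a different class. The next lemma shows that this is harmless.

\begin{lemma}\label{lem:sound}
If $\opt_\lambda(\M,k)\le\eps$, the output $\N$ of Algorithm~\ref{alg:main} has at most $k$ states and satisfies $\dist(\M,\N)\le580\,k^3n^4\eps$.
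\end{lemma}
\begin{proof}
Distinct elements of $R$ are incompatible, so $|R|\le k$ by Lemma~\ref{lem:classes}. Every $x$ is compatible with $\varphi(x)$, and $V(\varphi(x))\le V(x)$. Hence $V(\varphi(m_0))\le S$, and the transition function $\theta$ of $\N$ satisfies $\lambda\theta V(r)\le\lambda\tau V(r)=V(r)-s(r)$. So $\N$ is a host.

\emph{Links.} Call a pair $(x,y)$ \emph{broken} if $\Phi(x,y)\ge1$. By Lemma~\ref{lem:floor}(b), an unbroken pair has equal labels and a coupling $\omega$ with $\lambda\,\omega\cdot\Phi\le\Phi(x,y)$. Since $\lambda\tau V=V-s$, this says that
\begin{equation}\label{eq:drift}
\lambda\,\omega\cdot\rho\le\rho(x,y)+s(x)+s(y).
\end{equation}

\emph{The process.} We maintain a list $x_0,\dots,x_j$ of at most $2k$ states of $\M$. Pairs of adjacent entries are called links. The first entry is a run of $\M$, and the last entry is the current state of a run of $\N$. The initial list is $m_0,\varphi(m_0)$. As long as no link is broken, a move consists of three operations.
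\begin{enumerate}
\item Move all entries, so that each link follows its coupling from~\eqref{eq:drift}. To do so, sample the successor of $x_0$, and then each further successor conditionally on the preceding one. Every entry moves by $\tau$.
\item If the last entry has moved to $v$, append a new entry $\varphi(v)$. This is the next state of the run of $\N$.
\item If the list now has $2k+1$ entries, two of $x_0,x_2,\dots,x_{2k}$ are compatible by Lemma~\ref{lem:classes}. Delete the entries strictly between them.
\end{enumerate}
Let $T$ be the first time at which a link is broken. From then on no entries are added or deleted, the entries move independently by $\tau$, and the run of $\N$ continues on its own.

The entries other than $x_0$ form a $1$-regular particle system with host $\N$. We also charge $x_0$, whose expected total charge is $S$. Let $Q$ be the total charge of all entries, and split it as $Q_{<T}+Q_{\ge T}$ according to time. By Lemma~\ref{lem:charge},
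\[
\E Q\le2n\eps+288\,k^3n^4\eps\le290\,k^3n^4\eps .
\]

\emph{The error.} Let $Y_t$ be the sum of $\rho$ over the links at time $t$, and $0$ once the process has stopped. Then $Y_0=0$. Operations 2 and 3 create only links with $\rho=0$, so they do not increase the sum. Each entry belongs to at most two links. By~\eqref{eq:drift}, the expected increase of $Y_t$ in a step before $T$ is therefore at most twice the charge of that step. Hence
\[
\E[Y_T;T<\infty]\le2\,\E Q_{<T}.
\]
At time $T$ some link has $\Phi\ge1$, so $1\le Y_T+\sum_iV(x_i)$. The last sum is the conditional expectation of $Q_{\ge T}$. Consequently
\[
\Prob(T<\infty)\le2\,\E Q_{<T}+\E Q_{\ge T}\le580\,k^3n^4\eps .
\]
Before time $T$ all entries have the same label, and Lemma~\ref{lem:coupling} completes the proof.
\end{proof}

Lemmas~\ref{lem:reduction} and~\ref{lem:sound} give our first main result.

\begin{theorem}\label{th:main}
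There is a deterministic polynomial-time algorithm that, given an MC $\M$ with $n$ states, an integer $k$ and $\lambda\in(0,1]$, returns a redirection $\N$ with at most $k$ states such that
\[
\dist(\M,\N)\le O(k^3n^4)\cdot\opt_\lambda(\M,k).
\]
The implied constant is absolute.
\end{theorem}

Algorithm~\ref{alg:main} does not use $k$, so one may prescribe the error instead of the size.

\begin{corollary}
Given $\M$ and a rational $\eps\in(0,1]$, let $k$ be the least number of states of a chain at undiscounted distance at most $\eps$ from $\M$. One can compute in polynomial time a chain $\N$ with at most $k$ states such that $|\Prob_\M(A)-\Prob_\N(A)|\le O(k^3n^4)\,\eps$ for every measurable set $A$ of label sequences, and in particular for every LTL property.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:main} with $\eps$ and the discount factor $\lambda_0$ that Lemma~\ref{lem:bits} gives for redirections with up to $n$ states. Since $\opt_{\lambda_0}(\M,k)\le\eps$, the claim follows from Lemma~\ref{lem:sound}, Lemma~\ref{lem:bits}(b) and Theorem~\ref{th:cbw}.
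\end{proof}

\section{A Ratio Independent of the Size of the Chain}\label{sec:fixed}

The factor $n^4$ arises because the potential lives on the states of $\M$. We now place it on a rough guess of an optimal approximant. The guess need not be close to $\M$ in the bisimilarity distance. It only has to describe how often states and transitions are used.

Put $\eta=1/(32k)$. A \emph{skeleton} consists of an unlabelled chain $(Z,P)$ with $q\le k$ states, all reachable from its initial state $z_0$, and a map $r\colon Z\to M$. A distribution $p$ on $Z$ is \emph{admissible at $z$} if
\[
P(z)/(1+\eta)\le p\le(1+\eta)P(z)\qquad\text{entrywise}.
\]

\begin{definition}[Correct Skeleton]
A skeleton is \emph{correct for $\eps$} if there is an MC $\N^*$ on $Z$, with initial state $z_0$ and transition function $\theta^*$, such that $\dist(\M,\N^*)\le2\eps$ and, for every $z\in Z$, the law $\theta^*(z)$ is admissible at $z$ and $r(z)$ is a state of $\M$ nearest to $z$.
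\end{definition}

\begin{lemma}\label{lem:skeleton}
Let $\eps\in(0,1]$, and let $b$ be the length of the instance together with $\eps$. In time $b^{O(k^2)}$ one can list skeletons such that, if $\opt_\lambda(\M,k)\le\eps$, one of them is correct for $\eps$.
\end{lemma}
\begin{proof}
Let $\xi=(1-\lambda)\eps/k$. In each row of an optimal approximant, move all probabilities smaller than $\xi$ onto a largest entry. Then delete the unreachable states and call the result $\N^*$. The two chains can be coupled so that they part with probability at most $(1-\lambda)\eps$ per step. By Lemma~\ref{lem:coupling} they are at distance at most $\eps$, so $\dist(\M,\N^*)\le2\eps$.

Round each nonzero probability of $\N^*$ down to an integer power of $1+\eta$, and normalize the rows. The rows of $\N^*$ are admissible for the resulting matrix $P$. There are $O(k\log(2/\xi))$ possibilities for each rounded entry, and at most $n^k$ maps $r$. List all combinations.
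\end{proof}

Given a skeleton, let $s,V$ be $64\eps$-separating for $(Z,P)$. The symbols $\mu$, $\Delta$ and $S$ now refer to $(Z,P)$.

\begin{lemma}[Admissible moves]\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item[(a)] If $p$ is admissible at $z$, then $\frac78s(z)\le V(z)-\lambda\,p\cdot V\le\frac98s(z)$.
\item[(b)] A chain with admissible rows, started at $z_0$, visits each $z$ at least $\mu(z)/2$ times on average.
\item[(c)] A particle system whose particles always move by admissible laws is $2$-regular. A run from $z_0$ that always moves by admissible laws has expected charge at most $2S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The entries of $p-P(z)$ sum to zero and are bounded in absolute value by those of $\eta P(z)$. Lemma~\ref{lem:excursion} with $\sigma=1$ gives
\[
\lambda\,|p\cdot V-PV(z)|\le\eta\lambda\sum_{z'}P(z)(z')\,|V(z')-V(z)|\le\frac{2\eta S}{\mu(z)}\le4q\eta\,s(z)\le\frac{s(z)}8 .
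\]

(b), (c) Consider the expected number of visits to a state before hitting a given set that contains $\partial$. By the forest formula for the Green function (see~\cite{PT18}), it is a ratio of two polynomials in the transition probabilities of the stopped chain, with nonnegative coefficients and degree at most $q$. As in~\cite{OC93}, replacing the rows of $P$ by admissible ones therefore changes it by a factor of at most $(1+\eta)^{2q}$ in either direction. By conditioning on the first step, the expected charge of an excursion changes by a factor of at most $(1+\eta)^{2q+1}<2$.

This proves (b). Together with Lemma~\ref{lem:excursion} and~\eqref{eq:visits}, it also proves (c) when the admissible law depends only on the current state. Each quantity in (c) is an expected total reward in a discounted Markov decision process whose actions are the admissible laws, and such a reward is maximized by a stationary choice~\cite[Chapter~6]{Put94}. So (c) holds in general.
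\end{proof}

We now build a redirection from the skeleton. Apply Lemma~\ref{lem:floor} to $E=M\times M\times Z$ with the floor $f(x,y,z)=V(z)$. If $\ell(x)=\ell(y)$, let $\Omega_{(x,y,z)}$ consist of the distributions whose first two marginals are $\tau(x)$ and $\tau(y)$ and whose third marginal is admissible at $z$. Otherwise let it be empty. Denote the fixed point by $\Phi$, and put
\[
\rho(x,y,z)=\Phi(x,y,z)-V(z),\qquad J(v)=\min_{z\in Z}\Phi(v,r(z),z).
\]
Let $\varphi(v)$ attain the minimum in $J(v)$, and let $\N$ be the redirection given by $(r,\varphi)$. It is computable in polynomial time from the skeleton.

\begin{lemma}\label{lem:sound2}
If the skeleton is correct for $\eps$, then $\dist(\M,\N)\le O(k^7)\,\eps$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Let $\N^*$ witness correctness. Put
\[
W(z)=\min_{x\in M}\dist(x,z),\qquad h(x,z)=\dist(x,z)-W(z)\ge0,\qquad w=W-\lambda\theta^*W .
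\]
Then $h(r(z),z)=0$. As in Lemma~\ref{lem:classes}, with the two chains exchanged, $w\ge0$. The expected total $w$-charge of $\N^*$ is $W(z_0)\le2\eps$, so Lemma~\ref{lem:admissible}(b) gives $w\le4\eps/\mu\le s/16$. By Lemma~\ref{lem:admissible}(a), $U=V-2W$ satisfies $U\ge\lambda\theta^*U$, and hence $U\ge0$. Finally, for all $x$ and $z$ there is a coupling $\omega$ of $\tau(x)$ and $\theta^*(z)$ with $\lambda\,\omega\cdot\dist\le\dist(x,z)$, that is,
\begin{equation}\label{eq:drift2}
\lambda\,\omega\cdot h\le h(x,z)+w(z).
\end{equation}
If the labels differ, any coupling will do.

\emph{$\N$ is a host.} Let
\[
d(x,y,z)=\dist(x,z)+\dist(y,z)+U(z)=V(z)+h(x,z)+h(y,z).
\]
Then $d\ge f$. If the labels of $x$, $y$ and $z$ are not all equal, then $d(x,y,z)\ge1$. Otherwise, gluing optimal couplings along the admissible law $\theta^*(z)$ gives $\omega\in\Omega_{(x,y,z)}$ with $\lambda\,\omega\cdot d\le d(x,y,z)$. So $\Phi\le d$ by Lemma~\ref{lem:floor}(a), and
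\[
J(v)\le V(z)+h(v,z)\qquad\text{for all }v\in M,\ z\in Z .
\]
In particular $J(m_0)\le S+2\eps\le2S$. Averaging over the coupling~\eqref{eq:drift2} for $(r(z),z)$ gives
\begin{equation}\label{eq:descent}
\lambda\,\tau J(r(z))\le\lambda\theta^*V(z)+w(z)\le V(z)-s(z)/2 .
\end{equation}
Since $V(\varphi(v))\le J(v)$, the chain $\N$ satisfies~\eqref{eq:host}.

Call $J(v)-V(\varphi(v))\ge0$ the \emph{price} of redirecting $v$. By~\eqref{eq:descent}, the potential of the current state of $\N$ plus the prices paid so far is a nonnegative supermartingale. So the expected total price, including that of $m_0$, is at most $J(m_0)\le2S$.

\emph{Links.} We couple $\N^*$ with $\N$ using two kinds of links.
\begin{itemize}
\item A \emph{plain link} joins a state $x$ of $\M$ and a state $a$ of $\N^*$, and has value $h(x,a)$. It is broken if the labels differ. In that case $1=h(x,a)+W(a)\le h(x,a)+V(a)$. Otherwise it moves by the coupling~\eqref{eq:drift2}, and its expected value grows by at most $s(a)$.
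\item A \emph{tagged link} joins two states $x,y$ of $\M$, carries a tag $z\in Z$, and has value $\rho(x,y,z)$. It is broken if $1\le\rho(x,y,z)+V(z)$. Otherwise $\ell(x)=\ell(y)$, and the triple moves by the distribution from Lemma~\ref{lem:floor}(b). The tag moves by an admissible law, and by Lemma~\ref{lem:admissible}(a) the expected value grows by at most $\frac98s(z)$.
\end{itemize}

\emph{The process.} We maintain a list
\[
a_0,\ x_1,y_1,\ a_1,\ x_2,y_2,\ a_2,\ \dots,\ x_j,y_j,\ a_j,\ x ,
\]
in which the $a_i$ are states of $\N^*$ and all other entries are states of $\M$. Each pair $x_i,y_i$ forms a tagged link, and all other adjacent pairs form plain links. The entry $a_0$ is a run of $\N^*$, and $x$ is the representative of the current state of a run of $\N$.

To \emph{extend} a list whose last entry is $v$, let $z=\varphi(v)$ and append the three entries $r(z),z,r(z)$. Give the link between $v$ and $r(z)$ the tag $z$. Its value is the price of redirecting $v$, and the two new plain links have value $0$. Then, as long as $a_i=a_{i'}$ for some $i<i'$, delete everything after $a_i$ up to and including $a_{i'}$, together with the tags in between. The link that followed $a_{i'}$ now starts at $a_i$ and keeps its value. In the end the $a_i$ are distinct, so $j<k$.

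The initial list is the extension of $z_0,m_0$. As long as no link is broken, we move all links by successive conditional sampling, as in Lemma~\ref{lem:sound}, and extend the result. The state $z$ used in the extension is the next state of $\N$. From the first time $T$ at which a link is broken, nothing is added or deleted, the $a_i$ and the tags move independently by $P$, and $\N$ continues on its own.

The tags and the entries $a_1,\dots,a_j$ are created at the current state of $\N$, number at most $2k$, and move by admissible laws. So they form a $2$-regular particle system. Let $Q$ be their total charge plus that of $a_0$. By Lemmas~\ref{lem:charge} and~\ref{lem:admissible}(c),
\[
\E Q\le288\cdot4\,k^7\cdot64\eps+2S=O(k^7)\,\eps .
\]

\emph{The error.} Let $Y_t$ be the sum of the values of the links. Before the first extension it equals $h(m_0,z_0)\le2\eps$. An extension adds at most one price. A move adds in expectation at most twice the current charge, because each $a_i$ lies in at most two links and each tag in one. Hence
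\[
\E[Y_T;T<\infty]\le2\eps+2S+2\,\E Q_{<T}.
\]
At time $T$, the value of a broken link plus the potential of one charged entry or tag is at least $1$. That potential is at most the conditional expectation of $Q_{\ge T}$. So $\Prob(T<\infty)\le2\eps+2S+2\,\E Q=O(k^7)\,\eps$.

Before time $T$ all entries have the same label. Lemma~\ref{lem:coupling} gives $\dist(\N^*,\N)\le O(k^7)\,\eps$, and the triangle inequality completes the proof.
\end{proof}

Construct $\N$ for every skeleton listed in Lemma~\ref{lem:skeleton} and keep the closest. With Lemma~\ref{lem:reduction}, this gives our second main result.

\begin{theorem}\label{th:fixed}
There is a deterministic algorithm that, given an instance of CBA of length $b$ with $\lambda\in(0,1]$, runs in time $b^{O(k^2)}$ and returns a redirection $\N$ with at most $k$ states such that
\[
\dist(\M,\N)\le O(k^7)\cdot\opt_\lambda(\M,k).
\]
The implied constants are absolute. In particular, for every fixed $k$, CBA has a polynomial-time constant-factor approximation, also for the undiscounted distance.
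\end{theorem}

It was observed in~\cite{BBLM18} that merging close states need not be optimal, and that optimal approximants may need irrational probabilities. Theorem~\ref{th:fixed} limits what such freedom can gain over a redirection.

\begin{corollary}\label{cor:structure}
For every instance of CBA, the best redirection with at most $k$ states is within a factor $O(k^7)$ of the best chain with at most $k$ states. The factor does not depend on the size of $\M$, its probabilities, or the discount factor.
\end{corollary}

\section{Conclusions and Future Work}\label{sec:concl}

We have shown that approximate minimization with exactly the prescribed state budget admits multiplicative guarantees that do not deteriorate with the horizon. The ratio is polynomial in general and constant for each fixed number of states. Both results hold for the undiscounted distance, and so bound the error on all linear-time properties.

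We have not optimized the exponents, and we prove no lower bounds on the ratios. The main open problem is to combine the two theorems: is there an algorithm running in time polynomial in both $n$ and $k$ whose ratio depends on $k$ alone? It is also open whether the undiscounted problem has an approximation scheme for fixed $k$. Finally, our analysis relies on the commute times of a single chain, and extending it to Markov decision processes, the setting of~\cite{FPP04}, would require a substitute for them.

\end{document}
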